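\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Overgroups of maximal tori in finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

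\begin{document}
\maketitle

\begin{abstract}
In 1983, Seitz described the subgroups containing a maximal torus in a group of Lie type over $\mathbb F_q$, provided that the characteristic is at least $5$ and $q>11$. We remove the condition on the characteristic and lower the bound to $q>5$. Every subgroup of a finite reductive group $G^F$ that contains a maximal torus $T^F$ is then the group of fixed points of a closed subgroup containing $T$, except for certain tori in groups with a symplectic factor when $q=7,9,11$. We determine these tori exactly. The Suzuki and Ree groups are included, and the result fails for $q=4$ and $q=5$.
\end{abstract}

\section{Introduction}

A basic problem in the subgroup structure of the finite groups of Lie type is to describe the subgroups that contain a maximal torus. In a reductive algebraic group the closed overgroups of a maximal torus are generated by the torus, root subgroups and elements of the Weyl group. One hopes that the finite overgroups are just the fixed points of these.

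In \cite{seitz83}, Seitz develops a theory of root subgroups for an arbitrary maximal torus of a group of Lie type over $\mathbb F_q$, of characteristic $p$. Using the classification of the finite simple groups, he proves that if $p>3$ and $q>11$, then the normal closure of the torus in any overgroup is generated by the torus and root subgroups.

More is known for particular tori. For split tori there are the results of Borevich \cite{borevich}, Seitz \cite{seitz79} and Vavilov (see the survey \cite{vavilov}). Singer cycles are treated by Kantor \cite{kantor} and Bereczky \cite{bereczky}, and certain cyclic tori of exceptional groups by Weigel \cite{weigel}. For arbitrary tori, as far as we know, the cases $p=2,3$ and $q\leq 11$ have remained open.

Our aim is to settle the problem in all characteristics for $q>5$. Throughout, $G$ is a connected reductive group over $k=\overline{\mathbb F}_p$. Either $F$ is the Frobenius endomorphism of an $\mathbb F_q$-structure on $G$, or $G$ is simple and $G^F$ is one of ${}^2\!B_2(q^2)$, ${}^2\!G_2(q^2)$, ${}^2\!F_4(q^2)$. (So $q>5$ means $q^2\geq 27$ in the second case.) Let $T$ be an $F$-stable maximal torus, with character group $X$. We call a root $\alpha$ \emph{deficient} if
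\[ \alpha\in 2X\quad\text{and}\quad F\alpha=\epsilon q\alpha,\quad\text{where }(q,\epsilon)\in\{(7,\pm1),\,(9,\pm1),\,(11,1)\}.\]

\begin{thm}\label{thm:main}
Suppose that $q>5$.
\begin{enumerate}
\item Let $T^F\leq H\leq G^F$ and put $M=\gen{T^h:h\in H}$. If $M/R_u(M)$ has no simple factor of type $A_1$ whose roots are deficient, then $M^F\leq H\leq N_G(M)$.
\item If $T$ has no deficient root, then $K\mapsto K^F$ is a bijection from the closed $F$-stable subgroups $K\geq T$ such that $F$ acts trivially on $K/K^\circ$, to the subgroups of $G^F$ containing $T^F$.
\item If $T$ has a deficient root, then some overgroup of $T^F$ in $G^F$ is not of the form $K^F$ for a closed $F$-stable subgroup $K\geq T$.
\end{enumerate}
\end{thm}

A root lies in $2X$ only if it is a long root of a factor $\Sp_{2n}$ of $G'$, with $n\geq 1$. Thus there are no exceptions for $p=2$, for $q>11$, for $\GL_n$, or for adjoint groups. The bound on $q$ cannot be lowered. Indeed, $3\cdot\Alt_6\leq\SL_3(4)$ and $3\cdot\Alt_7\leq\SU_3(5)$ contain maximal tori, of orders $9$ and $21$, and normalize no proper connected subgroup of maximal rank.

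\begin{cor}\label{cor:main}
Suppose that $q>5$.
\begin{enumerate}
\item If $G$ is simple of rank at least $2$, then every maximal subgroup of $G^F$ containing $T^F$ is $N_G(M)^F$ for a proper closed connected $F$-stable subgroup $M\geq T$.
\item Suppose that $T$ has no deficient root. If $M_1\geq T$ and $M_2$ are closed connected $F$-stable subgroups of maximal rank, then $\gen{M_1^F,M_2^F}=\gen{M_1,M_2}^F$.
\item Suppose that $T$ has no deficient root. If $T^F$ normalizes $Y\leq G^F$, then $O^{p'}(M^F)\leq Y\leq N_G(M)$, where $M=\gen{T^y:y\in Y}$.
\end{enumerate}
\end{cor}

The proof rests on the fact that $T^F$ and $T$ stabilize the same subspaces of small modules. Comparing finite and positive-dimensional subgroups in this way is a technique of Liebeck and Seitz \cite{ls98} for the adjoint module, and of Craven \cite{craven16} for the minimal module. We apply it to the adjoint module and to the endomorphism algebra of the minimal module. Like Seitz's theorem, ours depends on the classification of the finite simple groups, which enters through the published results quoted in Section \ref{sec:practice}. We do not use Seitz's theorem itself.

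Section \ref{sec:theory} compares $T^F$ with $T$. Section \ref{sec:practice} treats the case where $G$ is simple and $M=G$, going through the types of $G$. Section \ref{sec:reductive} deduces Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{Theory}\label{sec:theory}

From now on $q>5$, and we write $A=T^F$. Let $\Phi$ be the set of roots and $U_\alpha$ the root subgroups. Standard facts about reductive groups are taken from \cite{borel,carter,mt}.

The map $F$ acts on $X$ by $x\mapsto x\circ F$, and this is $q$ times a map of finite order. The character group of $A$ is $X/(F-1)X$, so
\[ (q-1)^{\dim T}\leq |A|\leq (q+1)^{\dim T}.\]
Write $x\equiv y$ if $x$ and $y$ agree on $A$. As $p\nmid |A|$, this makes sense in $X[1/p]$, and $Fx\equiv x$.

Give $X\otimes\mathbb R$ the positive semidefinite form that is invariant under the Weyl group, has the Weyl group invariants as its radical, and gives length $2$ to the long roots of each component of $\Phi$. Then $F/q$ is an isometry. If $z\in X$ and $|z|\neq 0$, then $(z,\gamma)/2$ is a non-zero integer for some long root $\gamma$, so $|z|\geq 1$. Therefore
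\begin{equation}\label{eq:gap}
|(F-1)z|\geq (q-1)|z|,\qquad\text{and if $x\in X$ and $x\equiv0$ then $|x|=0$ or $|x|\geq q-1$.}
\end{equation}
(This estimate is used to study non-degenerate tori in \cite[Proposition 3.6.6]{carter} and \cite{baykalov}.)

For $\Psi\subseteq\Phi$ put $\Psi^*=\{p^i\alpha: i\in\mathbb Z,\ \alpha\in\Psi\}$. If $F$ permutes the root subgroups belonging to $\Psi$, then it permutes $\Psi^*$, multiplying lengths by $q$.

\begin{lem}\label{lem:roots}
\begin{enumerate}
\item Distinct elements of $\Phi\cup\{0\}$ are incongruent. In particular $C_G(A)^\circ=T$.
\item Suppose that $F$ permutes $\{U_\alpha:\alpha\in\Psi\}$ and that $\Psi\cap-\Psi=\emptyset$. Then congruent elements of $\Psi^*$ lie in the same $F$-orbit.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose first that $F$ is a Frobenius endomorphism, so that $q\geq 7$. Part (i) follows from (\ref{eq:gap}), since $4<q-1$.

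For (ii), let $x\equiv y$. We may move $y$ along its orbit, interchange $x$ and $y$, and multiply both by a power of $p$. So we may assume that $x=\alpha$ and $y=p^e\beta$, with $\alpha,\beta\in\Psi$ and $1\leq p^e\leq\sqrt q$. If $x\neq y$ then
\[ q-1\leq|\alpha-p^e\beta|\leq 2(1+p^e).\]
This forces $q=9$ and $p^e=3$, with equality throughout. But then $\beta=-\alpha$, which is excluded.

Now let $G^F$ be a Suzuki or Ree group. We prove (ii) with $\Psi=\Phi$. This implies (i), because two distinct roots cannot lie in one $F$-orbit, and $\alpha\equiv 0$ would give $\alpha\equiv-\alpha$. Let $\Lambda$ be the lattice spanned by the long roots, so that $FX\subseteq\Lambda$ and $p\Phi\subseteq\Lambda$. As above, we may assume that $x$ is a root and $|x|\leq|y|\leq\sqrt q\,|x|$. Then $y\in\mathbb Z\Phi$, and $y\in\Lambda$ if $x$ is long. Write $x-y=(F-1)z$. We see that $z\in\mathbb Z\Phi$, and $z\in\Lambda$ if $x$ is long, so either $z=0$ or $|z|\geq |x|$. In the second case (\ref{eq:gap}) gives $q-1\leq 1+\sqrt q$, which is false. Hence $x=y$.
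\end{proof}

\begin{lem}\label{lem:subspaces}
Let $A\leq H\leq G$, and let $E$ be a $G$-module whose distinct weights are incongruent. Then every $H$-stable subspace of $E$ is stable under $\gen{T^h:h\in H}$.
\end{lem}
\begin{proof}
The eigenspaces of $A$ are the weight spaces of $T$, so an $A$-stable subspace is $T$-stable. Its stabilizer then contains both $T$ and $H$.
\end{proof}

\begin{lem}\label{lem:maxrank}
If $A$ normalizes a closed connected subgroup $K$ of maximal rank, then $T\leq K$.
\end{lem}
\begin{proof}
Since $Z(G)\leq K$, we may pass to images in the adjoint group. Let $N$ be the identity component of the stabilizer of $L(K)$ in this group. Then $K\leq N$, and $T\leq N$ by Lemmas \ref{lem:roots} and \ref{lem:subspaces}.

Let $T_1$ be a maximal torus of $K$, and let $U_\beta\leq N$ be a root subgroup for $T_1$. In an adjoint group every root has non-zero differential, so
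\[ L(U_\beta)=[L(T_1),L(U_\beta)]\subseteq L(K).\]
Thus $L(N)=L(K)$, and $N=K$.
\end{proof}

We next consider unipotent subgroups. For large enough $p$ and $q$ the following result is part of Seitz's theory \cite{seitz83}.

\begin{prop}\label{prop:unipotent}
Let $U$ be a closed connected $F$-stable unipotent subgroup normalized by $T$. Then $W\mapsto W^F$ is a bijection from the closed subgroups of $U$ that are stable under $T$ and $F$ to the $A$-stable subgroups of $U^F$.
\end{prop}
\begin{proof}
Such a subgroup $W$ is connected and is the product of the root subgroups that it contains \cite[14.4]{borel}, and $|W^F|=q^{\dim W}$. Injectivity follows on considering intersections.

Let $P\leq U^F$ be $A$-stable. We may replace $U$ by the smallest closed $T$-stable subgroup containing $P$, which is $F$-stable, and we must show that $P=U^F$. Let $Q_i=U^{(i)}/U^{(i+1)}$ be the factors of the lower central series of $U$, and let $P_i\leq Q_i^F$ be the image of $P\cap U^{(i)}$. It suffices to prove that $P_i=Q_i^F$ for all $i$.

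The group $Q_i$ is a direct product of root subgroups. Let $Q_\Delta$ be the product of those in one $F$-orbit $\Delta$, of size $s$, and let $\alpha$ be one of their roots. Then $Q_\Delta^F\cong\mathbb F_{q^s}$, with $A$ acting through $\alpha$. Hence $k\otimes_{\mathbb F_p}Q_\Delta^F$ affords the characters $p^j\alpha$ for $1\leq p^j<q^s$, which are Galois conjugate. As $j$ and $\Delta$ vary these lie in distinct $F$-orbits, so they are incongruent by Lemma \ref{lem:roots}. The $Q_\Delta^F$ are therefore irreducible and pairwise non-isomorphic $\mathbb F_pA$-modules, and $P_i$ is a product of some of them.

By the minimality of $U$ we have $P_1=Q_1^F$. Suppose that $P_i=Q_i^F$. The commutator map $c\colon Q_1\times Q_i\to Q_{i+1}$ is biadditive, and its image generates $Q_{i+1}$. Let $\gamma$ be a root occurring in $Q_{i+1}$. By the Chevalley commutator formula, the $\gamma$-coordinate of $c(x,y)$ is a non-zero polynomial
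\[ \sum c_{\alpha\beta}\,x_\alpha^{e}\,y_\beta^{e'},\qquad e\alpha+e'\beta=\gamma,\]
with at most one term for each pair $(\alpha,\beta)$. By biadditivity $e$ and $e'$ are powers of $p$. Moreover $e\alpha$ and $e'\beta$ have lengths between $2/\sqrt3$ and $4$.

Since $q>2\sqrt3$, distinct vectors $e\alpha$ lie in distinct $F$-orbits. Thus the functions $x_\alpha^e$ on $Q_1^F$ are non-zero eigenvectors for $A$ with distinct characters, and are linearly independent. The same holds for the functions $y_\beta^{e'}$ on $Q_i^F$. So the polynomial does not vanish on $P_1\times P_i$, and $P_{i+1}$ contains $Q_\Delta^F$ for the orbit $\Delta$ of $U_\gamma$. Hence $P_{i+1}=Q_{i+1}^F$.
\end{proof}

If $N$ is a closed connected $F$-stable subgroup of maximal rank, choose an $F$-stable maximal torus $T_1$ in an $F$-stable Borel subgroup of $N$. Let $U^+$ be the unipotent radical of this Borel subgroup, and $U^-$ that of the Borel subgroup opposite to it modulo $R_u(N)$. We call $(T_1,U^+,U^-)$ a \emph{split triple} for $N$. All three groups are $F$-stable, and they generate $N$.

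\begin{lem}\label{lem:generation}
If $N\geq T$ is closed, connected and $F$-stable, then $N=\gen{T^g:g\in N^F}$.
\end{lem}
\begin{proof}
Call the right-hand side $N_0$, and take a split triple for $N$. As $N^F$ normalizes $N_0$, Lemma \ref{lem:maxrank} gives $T_1\leq N_0$. By Lemma \ref{lem:roots}, the $p'$-group $T_1^F$ fixes no non-trivial element of $U^\pm$. Hence $(U^\pm)^F=[(U^\pm)^F,T_1^F]\leq N_0$, and so $U^\pm\leq N_0$ by Proposition \ref{prop:unipotent}.
\end{proof}

\section{Practice}\label{sec:practice}

In this section $G$ is simple and simply connected, of rank $r\geq 2$. We suppose that $H$ is a proper subgroup of $G^F$ with
\[ A\leq H\quad\text{and}\quad \gen{T^h:h\in H}=G,\]
and obtain a contradiction. We may take $H$ to be maximal in $G^F$. By Lemma \ref{lem:maxrank}, $H$ normalizes no proper closed connected subgroup of maximal rank.

Put $Z=Z(G)$ and $d=|Z^F|\leq r+1$, and let bars denote images in $G_\ad$. Most candidates for $H$ will be too small to satisfy
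\begin{equation}\label{eq:lower}
|\bar A|\geq (q-1)^r/d.
\end{equation}

\subsection{Subfield subgroups, and the Suzuki and Ree groups}

Call $H$ a \emph{subfield subgroup} if $\bar H\leq G_\ad^{F_0}$ for a Steinberg endomorphism $F_0$ whose parameter $q_0$ is at most $\sqrt q$. This includes twisted subgroups, such as $\SU_n(\sqrt q)\leq\SL_n(q)$ and ${}^2\!B_2(q)\leq\Sp_4(q)$.

If this happens then $\bar T=C_{G_\ad}(\bar A)^\circ$ is $F_0$-stable, so $|\bar A|\leq(q_0+1)^r$. Now (\ref{eq:lower}) gives $(\sqrt q-1)^r\leq d$. This is false for $d=1$. If $d>1$ then $q$ and $q_0$ are integral powers of $p$, so $q\geq 8$, and it is false again because $1.8^r>r+1$. Thus $H$ is not a subfield subgroup.

Every maximal subgroup of a Suzuki or Ree group with $q>5$ is a subfield subgroup or normalizes a proper connected subgroup of maximal rank: see \cite[Chapter 8]{bhr} and \cite{malle}. (The correction to \cite{malle} in \cite{craven23} concerns $q^2=8$.) So from now on $F$ is a Frobenius endomorphism and $q\geq 7$.

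If $p=2$, the special isogeny from type $B_r$ to type $C_r$ is bijective and commutes with $F$. We may therefore assume that $p$ is odd in type $B_r$.

\subsection{The minimal module}

Let $V$ be the natural module if $G$ has type $A_r$, $C_r$, $B_r$ ($r\geq3$) or $D_r$ ($r\geq 4$). For exceptional $G$, let $V$ be a non-trivial irreducible module of least dimension. Put $n=\dim V$.

If $m$ is the least length of a non-zero element of $X$, the weights of $V$ have length at most $2m/\sqrt3$. Two weights of $\End(V)$ therefore differ by a vector of length at most $8m/\sqrt3<(q-1)m$. From (\ref{eq:gap}) and Lemma \ref{lem:subspaces} we obtain:
\begin{equation}\label{eq:end}
\text{$H$ and $G$ stabilize the same subspaces of $\End(V)$.}
\end{equation}
Suppose that $H$ normalizes a non-central subgroup $Y$ of $G$. The span of $Y$ in $\End(V)$ is a subalgebra, and it is $G$-stable by (\ref{eq:end}). It therefore contains the image of the normal closure of $Y$, which is $G$. So $Y$ is irreducible on $V$.

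\begin{lem}\label{lem:connected}
If $|Z|\leq 5$, then $H$ normalizes no closed connected $F$-stable subgroup $Y$ with $1<Y<G$.
\end{lem}
\begin{proof}
Such a group $Y$ is irreducible on $V$, so it is semisimple and $C_G(Y)=Z$.

We claim that $A$ normalizes a maximal torus of $Y$. Let $S$ be a largest $A$-stable torus in $Y$. If the claim fails then $D=C_Y(S)'$ is non-trivial, and contains no non-trivial $A$-stable torus. A minimal non-trivial $A$-stable connected reductive subgroup $D_0$ of $D$ is then semisimple. For $a\in A$ the group $C_{D_0}(a)^\circ$ is reductive and non-trivial \cite[\S\S8, 10]{steinberg}. It is also $A$-stable, so it equals $D_0$. This contradicts $C_G(A)^\circ=T$, and the claim holds.

Now $A$ normalizes $C_G(S)$, so $T\leq C_G(S)$ by Lemma \ref{lem:maxrank}. Hence $S=(T\cap Y)^\circ$, which is $F$-stable. Each element of $A$ centralizes $S$, so acts on $Y$ as an element of $S$ does. Thus $A\leq SZ$. By Lang's theorem $A$ maps onto $(T/S)^F$, so this group has order at most $5<q-1$. Therefore $S=T$ and $Y=G$, a contradiction.
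\end{proof}

Our second tool is an element of $A$ whose eigenvalues are close to $1$, in the spirit of Blichfeldt's arguments for complex linear groups. Fix an embedding $k^\times\to\mathbb C^\times$, and let $\varphi$ be the Brauer character of $V$. Let $\gamma$ be a long root, and define $y\in X\otimes\mathbb R$ by
\[ \bigl((F-1)x,\,y\bigr)=(x,\gamma/2)=\gen{x,\gamma^\vee}\qquad\text{for all }x\in X.\]
Then $0<|y|\leq 1/6$. The map $x\mapsto e^{2\pi i(x,y)}$ is trivial on $(F-1)X$, so it is evaluation at some $a\in A$. Some root $\alpha$ satisfies $0<|(\alpha,y)|\leq1/3$, so $a\notin Z$.

Put $\kappa=\sum_\mu\gen{\mu,\gamma^\vee}^2$, summing over the weights of $V$ with multiplicity. Invariance under the Weyl group gives $\sum_\mu(\mu,y)^2=\kappa|y|^2$. Since $\cos\theta\geq1-\theta^2/2$, we get
\begin{equation}\label{eq:trace}
\operatorname{Re}\varphi(a)\geq n-2\pi^2\kappa/36>n-0.55\,\kappa.
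\end{equation}
Here $\kappa=2$ for $A_r$ and $C_r$; $\kappa=4$ for $B_r$, $D_r$ and $G_2$; and $\kappa=12,12,24,120$ for $F_4,E_6,E_7,E_8$.

\begin{lem}\label{lem:local}
The group $\bar H$ has no non-trivial abelian normal subgroup.
\end{lem}
\begin{proof}
Otherwise it has a non-trivial elementary abelian normal $\ell$-subgroup $\bar E$, whose preimage is irreducible on $V$. The commutator pairing on $\bar E$ is then non-degenerate. Hence $\End(V)$ is the direct sum of the lines spanned by the elements of $\bar E$, and $|\bar E|=n^2$.

The element $a$ permutes these lines, and its Brauer character value on $\End(V)$ is $|\varphi(a)|^2$. If $a$ centralizes $\bar E$, it acts on the lines through a non-trivial character of $\bar E$, and $\varphi(a)=0$. If not, it fixes at most $n^2/\ell$ lines. In either case $|\varphi(a)|\leq n/\sqrt\ell$.

If $\kappa\leq n/2$, then (\ref{eq:trace}) gives $|\varphi(a)|>0.725\,n>n/\sqrt2$. As $n$ is a power of $\ell$, the only other cases are $(n,\kappa)=(3,2)$ and $(7,4)$. Here (\ref{eq:trace}) gives $|\varphi(a)|>1.9>\sqrt3$ and $|\varphi(a)|>4.8>\sqrt7$ respectively.
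\end{proof}

We are going to be left with almost simple groups $\bar H$. For a simple group $S$, let $b(S)$ be the largest order of an abelian subgroup of $\Aut(S)$, and let $o(S)$ be the same for $\Out(S)$. Vdovin \cite{vdovin} proves that if $S$ is not of the form $\PSL_2(s)$, then every abelian subgroup of $S$ has order less than $|S|^{1/3}$. For such $S$ we thus have
\begin{equation}\label{eq:vdovin}
b(S)<o(S)\,|S|^{1/3}.
\end{equation}
We also use the familiar facts that $b(\PSL_2(\ell^f))\leq(\ell^f+1)f$, that $b(\Alt_6)=10$, and that $b(\Alt_j)\leq3^{j/3}$ for $j\neq 6$. Group orders, centralizer orders and character values are taken from \cite{atlas}.

\subsection{Rank at most $4$}

Let $r\leq 4$, with $G$ not of type $F_4$. The maximal subgroups of $G^F$ are listed in \cite[Chapter 8]{bhr}. Each of them normalizes a non-trivial proper connected $F$-stable subgroup, or is a subfield subgroup, or has a non-trivial abelian normal subgroup modulo $Z$, or is almost simple modulo $Z$ with socle $S$ not of Lie type in characteristic $p$. Only the last possibility is open for $H$.

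For $q\geq7$, all but three of the cases that occur are in Table \ref{tab:small}. The last column comes from the bounds above, using that $\bar H=S$ for $\PSU_4(2)$ in $A_3$ and for $J_2$ in $C_3$. Each row contradicts (\ref{eq:lower}).

\begin{table}[ht]
\centering
\begin{tabular}{lclc}
\hline
$G$ & $|\bar A|\geq$ & $S$ & $|\bar A|\leq$\\ \hline
$A_2$ & $12$ & $\PSL_2(7)$, $\Alt_6$ & $10$\\
$C_2$ & $18$ & $\Alt_6$, $\Alt_7$ & $12$\\
$G_2$ & $36$ & $\PSL_2(8)$, $\PSL_2(13)$ & $27$\\
$G_2$, $q=11$ & $100$ & $J_1$ & $56$\\
$A_3$ & $54$ & $\PSL_2(7)$, $\Alt_7$, $\PSU_4(2)$ & $29$\\
$C_3$ & $108$ & $\Alt_5$, $\Alt_7$, $\PSL_2(7)$, $\PSL_2(13)$, $\PSU_3(3)$, $J_2$ & $84$\\
$A_4$, $B_4$, $C_4$ & $259$ & $\PSL_2(s)$ ($s\leq17$), $\Alt_{10}$, $\Alt_{11}$, $\PSU_4(2)$ & $59$\\ \hline
\end{tabular}
\caption{Almost simple subgroups in small rank}\label{tab:small}
\end{table}

In the other three cases $H$ acts on $V$ as $\PSU_3(3).2$ in $G_2$, as $\Sp_6(2)$ in $B_3$, or as $2\cdot\Omega_8^+(2)$ in $D_4$. In each, $\varphi$ is the restriction of an ordinary character of degree $n=7,7,8$ respectively, whose values on non-identity elements have real part at most $n-3$. But (\ref{eq:trace}) gives $\operatorname{Re}\varphi(a)>n-2.2$.

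\subsection{Classical groups of rank at least $5$}

Now $n\geq6$, and $n\geq10$ unless $G$ has type $A_r$. From (\ref{eq:lower}) we have
\begin{equation}\label{eq:classical}
|\bar A|\geq1296,\qquad |\bar A|\geq1944\ \text{ if }n\geq7,\qquad |\bar A|\geq 6^{\lfloor n/2\rfloor}/4\ \text{ if }n\geq10.
\end{equation}
By (\ref{eq:end}), $H$ is irreducible on every $G$-composition factor of $V\otimes V^*$. Guralnick and Tiep \cite[Theorem 2.11]{gt} classify the subgroups of $\GL(V)$, $\Sp(V)$ and $\mathrm O(V)$ with this property. Their extraspecial case is excluded by Lemma \ref{lem:local}. In our range of dimensions, their theorem then says that $\bar H$ is almost simple, with socle $S$ as follows.
\begin{enumerate}
\item $S$ is a classical group of the same type as $G$, possibly twisted, over a field $\mathbb F_{q_0}$ of characteristic $p$, and $V$ is its natural module.
\item $p=2$, $G=\Sp(V)$ and $S=\Omega_n^\pm(q_0)$, with $q_0$ even.
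\item $S=\Alt_j$ with $j\leq n+2$.
\item $S=\PSp_{2j}(s)$ with $s=3,5$, $j\geq2$ and $n\geq(s^j-1)/2$, or $S=\PSU_j(2)$ with $j\geq4$ and $n\geq(2^j-2)/3$.
\item $S$ is sporadic, or $\Alt_j$ with $j\leq10$, or one of $\PSL_2(7)$, $\PSL_2(11)$, $\PSL_2(13)$, $\PSL_3(4)$, $\PSU_3(3)$, $\PSU_4(2)$, $\PSU_4(3)$, $\PSU_6(2)$, $\Sp_4(4)$, $\Sp_6(2)$, $\Omega_7(3)$, $\Omega_8^+(2)$, ${}^2\!B_2(8)$, ${}^3\!D_4(2)$, $G_2(3)$, $G_2(4)$, ${}^2\!F_4(2)'$, $F_4(2)$, ${}^2\!E_6(2)$.
\end{enumerate}

In (i) we have $G^{F_0}\leq H$ and $\bar H\leq G_\ad^{F_0}$, for a Frobenius endomorphism $F_0$ with parameter $q_0$. Consider the irreducible module whose highest weight is the highest short root. It is isomorphic to its twist by the $q$-power map as a module for $G^F$, hence as a module for $G^{F_0}$. By Steinberg's restriction theorem, $q$ is a power of $q_0$. If $q=q_0$ then $H$ contains a Sylow $p$-subgroup of $G^F$, so lies in a proper parabolic subgroup. Otherwise $H$ is a subfield subgroup. Both are impossible.

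In (ii), $S$ fixes a unique quadratic form up to scalars. So $H$ normalizes $\Omega(V)$, a proper connected subgroup of maximal rank.

In (iii) we have $b(S)\leq3^{(n+2)/3}$. In (iv), (\ref{eq:vdovin}) gives $b(S)<2s^{j(2j+1)/3}$ and $b(S)<3\cdot2^{(j^2-1)/3}$ respectively. With the stated bounds on $n$, each contradicts (\ref{eq:classical}).

In (v) we have $b(S)<1296$, except perhaps for the groups in Table \ref{tab:large}. The bounds on $n$ there are from \cite{jansen} and \cite[\S\S5.3, 5.4]{kl}. We omit the $6$-dimensional module for $\PSU_6(2)$ in characteristic $2$, as it falls under (i).

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
$S$ & $b(S)<$ & $n\geq$\\ \hline
$\Omega_8^+(2)$, ${}^3\!D_4(2)$ & $1800$ & $8$\\
$\Omega_7(3)$ & $3400$ & $27$, if $p\neq3$\\
$\PSU_6(2)$ & $6300$ & $15$\\
$Suz$ & $15400$ & $12$\\
$McL$, $He$, $Ru$, $O'N$, $Co_3$, $Co_2$, $Co_1$, $Fi_{22}$, $Fi_{23}$ & $10^7$ & $21$\\
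$HN$, $Ly$, $Th$, $J_4$, $F_4(2)$ & $10^7$ & $21$\\
$Fi_{24}'$, ${}^2\!E_6(2)$ & $3\cdot10^8$ & $27$\\
$B$, $M$ & $10^{18}$ & $100$\\ \hline
\end{tabular}
\caption{The larger groups in case (v)}\label{tab:large}
\end{table}

Comparison with (\ref{eq:lower}) and (\ref{eq:classical}) leaves two cases. The first is $\Omega_7(3)$ with $p=3$, but then $q\geq9$ and $|\bar A|\geq8^5/6>3400$. The second is $Suz$ with $G$ of type $D_6$ and $q=7$. In characteristic $7$ the $12$-dimensional projective representations of $Suz$ are faithful on $6\cdot Suz$, so are not orthogonal.

\subsection{$F_4$, $E_6$, $E_7$ and $E_8$}

For these four types (\ref{eq:lower}) gives
\[ |\bar A|\geq 1296,\quad 15552,\quad 139968,\quad 1679616\]
respectively. We use the description of the maximal subgroups in \cite[Theorem 8]{lssurvey}. It says that $H$ normalizes a non-trivial proper connected $F$-stable subgroup, or is a subfield subgroup, or is an exotic local subgroup, or is $(\Alt_5\times\Alt_6).2^2$ in $E_8$, or else $\bar H$ is almost simple with socle $S$ as described below. The first three have been excluded, and the fourth is too small.

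\medskip

Suppose first that $S$ is not of Lie type in characteristic $p$. The possibilities are determined in \cite{ls99} and tabulated in \cite[Chapter 1]{litterick}. For all but two of them our bounds on $b(S)$ contradict (\ref{eq:lower}). The largest remaining groups for the four types are $\PSL_4(3)$, $\Omega_7(3)$, $Ru$ and $Th$, for which $b(S)$ is less than $730$, $3400$, $5300$ and $450000$.

The first exception is $S={}^3\!D_4(2)$ in $F_4$. Here $|A|<1800$, so $q=7$. Since $|A|$ is a product of values of cyclotomic polynomials at $7$, of total degree $4$, it is one of $6^4$, $6^3\cdot8$ and $6^2\cdot43$. The last does not divide $|\Aut(S)|$. In the other cases $A\cap S$ has order at least $432$ and contains an element of order $6$. But such elements have centralizers of order at most $72$ in $S$.

The second exception is $S=Fi_{22}$ in $E_6$, with $p=2$. Here $\bar A$ has odd order, so it lies in $S$, and $|A|<3\cdot40200$. This forces $q=8$ and $|A|=7^6$, which does not divide $3|S|$.

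\medskip

Now suppose that $S$ is of Lie type over $\mathbb F_{q_0}$, with $q_0=p^f$, and has untwisted rank $l$. The same theorem says that $l\leq r/2$ and that one of the following holds:
\begin{enumerate}
\item $q_0\leq9$;
\item $S=\PSL_3(16)$ or $\PSU_3(16)$;
\item $S$ is $\PSL_2(q_0)$, ${}^2\!B_2(q_0)$ or ${}^2\!G_2(q_0)$, and $q_0\leq\gcd(2,p-1)\,t$, where $t=68,124,388,1312$ for the four types.
\end{enumerate}
Write $S$ as the socle of $Y^{F_0}$, with $Y$ an adjoint simple algebraic group, and put $B=\bar A\cap Y^{F_0}$ inside $\Aut(S)$. As $B$ is an abelian $p'$-group, it normalizes an $F_0$-stable maximal torus of $Y$ \cite[II.5.16]{ss}. Hence $|B|\leq(q_0+1)^lw$, where $w$ is the order of an abelian subgroup of the Weyl group of $Y$. We have $w\leq6,8,36$ for $l\leq2$, $l=3$, $l=4$ respectively. Finally, $\bar A/B$ is an abelian $p'$-group of field and graph automorphisms.

In (i), if $q=7$ then $q_0=7$, and $|\bar A/B|\leq2,2,3$ in the three cases. Thus $|\bar A|\leq768$, $8192$, $442368$, against the lower bounds $1296$, $15552$, $1679616$. If $q\geq8$, we use $q_0\leq 9$ and $|\bar A/B|\leq4,4,9$. This gives $|\bar A|\leq2400$, $32000$, $3240000$, against the lower bounds $7^4=2401$, $7^6/3$, $7^8$.

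In (ii), $\bar A$ has odd order, so $|\bar A|=|B|\leq3\cdot17^2<1296$.

In (iii), abelian $p'$-subgroups of $Y^{F_0}$ have order at most $2q_0$, so $|\bar A|\leq2q_0f$. This is at most $768$ for $F_4$, at most $4000$ for $E_6$, and at most $63000$ for $E_7$ and $E_8$.

Every case is contradictory, and so we have the following result.

\begin{prop}\label{prop:simple}
Let $G$ be simple and simply connected of rank at least $2$, and let $q>5$. If $T^F\leq H\leq G^F$ and the $H$-conjugates of $T$ generate $G$, then $H=G^F$.
\end{prop}

\section{From simple to reductive}\label{sec:reductive}

We return to a general $G$, and let $H$ and $M$ be as in Theorem \ref{thm:main}(i). The group $M$ is closed, connected, $F$-stable and normalized by $H$, and we must show that $M^F\leq H$.

Let $M_0$ be generated by the conjugates of $T$ under $H\cap M$. For $h\in H$, the group $(T^h)^F=A^h$ lies in $H\cap M$ and so normalizes $M_0$. Lemma \ref{lem:maxrank} gives $T^h\leq M_0$, and therefore $M_0=M$. Replacing $H$ by $H\cap M$, we may assume that $H\leq M^F$. Put $U=R_u(M)$ and $R=M/U$. We identify $T$ with its image in $R$, and write $H_R$ for the image of $H$.

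\subsection{The reductive quotient}

We first show that $H_R=R^F$. Let $\pi\colon\tilde R\to R'$ be the simply connected cover, with maximal torus $\tilde T$ over $T\cap R'$, and let $\tilde H$ be the preimage of $H_R$ in $\tilde R^F$. Since $R^F=A\,\pi(\tilde R^F)$, we have $H_R=A\,\pi(\tilde H)$. Thus the $\tilde H$-conjugates of $\tilde T$ generate $\tilde R$.

The group $\tilde R^F$ is a direct product of quasisimple groups $K^{F^s}$, one for each $F$-orbit of simple factors, where $K$ is a factor in the orbit and $s$ is its length. We claim that $\tilde H$ projects onto each $K^{F^s}$. If $K$ has rank at least $2$, this is Proposition \ref{prop:simple} for $(K,F^s)$.

Suppose that $K=\SL_2$, with roots $\pm\alpha$. Put $Q=q^s$, so that $F^s\alpha=\epsilon Q\alpha$ with $\epsilon=\pm1$. Let $J$ be the image of $H_R$ in $\PGL_2(Q)$. It contains the image $C\cong\alpha(A)$ of $A$, which is cyclic of order $Q-\epsilon$ or $(Q-\epsilon)/2$. The order is $Q-\epsilon$ if $Q$ is even. It is also $Q-\epsilon$ if $s=1$ and $\alpha\notin2X$, by Lang's theorem, since $\ker\alpha$ is then connected. As $\alpha$ is not deficient, we find that $|C|\geq6$.

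If $J$ fixed a point or a pair of points of $\mathbb P^1(k)$, then so would $T$ and all of its $H_R$-conjugates, which is impossible. Also $J$ is not $\Alt_4$, $\Sym_4$ or $\Alt_5$. By Dickson's theorem, $J$ is $\PSL_2(Q_0)$ or $\PGL_2(Q_0)$, with $Q$ a power of $Q_0$. The inequality $\max\{6,(Q-1)/2\}\leq|C|\leq Q_0+1$ forces $Q_0=Q$. Since $H_R'\leq\pi(\tilde H)$, the group $\tilde H$ projects onto $\PSL_2(Q)$, and hence onto $\SL_2(Q)$. This proves the claim.

The intersection of $\tilde H$ with the direct factor $K^{F^s}$ is therefore normal in that factor. It contains a maximal torus of the factor, so it is non-central and must be the whole factor. Thus $\tilde H=\tilde R^F$ and $H_R=R^F$.

\subsection{The unipotent radical}

It remains to show that $U^F\leq H$. To do this we change the torus. Take a split triple $(T_1,U^+,U^-)$ for $M$. The group $H\cap T_1^FU^F$ maps onto $T_1^F$. By the Schur--Zassenhaus theorem we may replace $T_1$ by a $U^F$-conjugate and assume that $T_1^F\leq H$. The group $\gen{T_1^h:h\in H}$ is normalized by $H$, so contains $T$ by Lemma \ref{lem:maxrank}, and hence equals $M$.

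Apply Proposition \ref{prop:unipotent} with the torus $T_1$. There are closed subgroups $W^\pm\leq U^\pm$ and $W\leq U$, stable under $T_1$ and $F$, with
\[ H\cap U^\pm=(W^\pm)^F,\qquad H\cap U=W^F.\]
The uniqueness in that proposition gives $W=W^\pm\cap U$. As $H_R=R^F$, it also gives $W^\pm U=U^\pm$.

Let $L$ be generated by $T_1$ and the $T_1$-root subgroups of $M$ that do not lie in $U$. Each of these root subgroups lies in $W^+$ or $W^-$, so $L$ normalizes $W$, and $W^\pm\leq LW$. By the Borel--Tits theorem, $M$ lies in a parabolic subgroup whose unipotent radical contains $U$. The root subgroups generating $L$ occur in opposite pairs, so $L$ lies in a Levi factor of this parabolic subgroup. Hence $L\cap U=1$.

Now $R^F$ is generated by the images of $T_1^F$ and $(W^\pm)^F$, and these groups contain $H\cap U$, so they generate $H$. Thus $H\leq LW$, whence $M=LW$ and $W=U$. This completes the proof of Theorem \ref{thm:main}(i).

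\subsection{The correspondence and the exceptions}

Suppose that $T$ has no deficient root. Given $H$, the closed subgroup $K=MH$ has $K^\circ=M$. The map $F$ is trivial on $K/M$, and $K^F=M^FH=H$. Conversely, for any $K$ as in Theorem \ref{thm:main}(ii), we have $K=K^\circ K^F$ by Lang's theorem, and $K^\circ=\gen{T^h:h\in K^F}$ by Lemma \ref{lem:generation}. So $K^F$ determines $K$, which proves (ii).

Suppose instead that $\alpha$ is deficient. The group $L=\gen{T,U_\alpha,U_{-\alpha}}$ is $F$-stable, and $L^F$ maps to $\PGL_2(q)$. Since $\alpha\in2X$, the image of $A$ is cyclic of order $(q-\epsilon)/2\in\{3,4,5\}$, and lies in $\PSL_2(q)$. It is contained in a subgroup $\Sym_4$ or $\Alt_5$ of $\PSL_2(q)$; let $H$ be the preimage of this subgroup in $L^F$. The image of $H$ normalizes no maximal torus or Borel subgroup of $\PGL_2$. So any closed subgroup $K$ containing $T$ and $H$ contains $L$. As $L^F\not\leq H$, we cannot have $K^F=H$. This proves (iii).

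\medskip

We finish with Corollary \ref{cor:main}. In (i), Theorem \ref{thm:main}(i) shows that $M\neq G$ for a maximal subgroup $H$. By Lemma \ref{lem:generation}, $G^F$ does not normalize $M$, so $H=N_G(M)^F$.

In (ii), let $H=\gen{M_1^F,M_2^F}$. By Lemma \ref{lem:maxrank}, $M$ contains an $F$-stable maximal torus of each $M_i$, and then it contains $M_i$ by Lemma \ref{lem:generation}. Thus $M=\gen{M_1,M_2}$, and $H=M^F$.

In (iii), take $H=AY$. Then $M^F\leq H$, and $Y$ is a normal subgroup of $H$ of index prime to $p$, so it contains $O^{p'}(M^F)$.

\end{document}
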